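\documentclass[a4paper,12pt,notitlepage]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Sharp Volume Bound for Hilbert Bases, Markov Moves and Invariants of Tori}
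\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that every minimal nonnegative integer solution of a system $\Bcal z=0$ of rank $r$ has coordinate sum at
  most $r!$ times the volume of the convex hull of the columns of~$\Bcal$, and we determine when equality holds.  This
  proves a conjecture of Wehlau from 1993, with the best possible constant.  It extends Noether's degree bound from
  finite groups to tori and their finite extensions.  The proof lifts a line segment to a chain of subsets, and it
  counts the holes met along the way with a placing triangulation.  As applications, we bound Graver bases and lifts of
  Markov moves without assuming normality, and we show that toric ideals of Lawrence type are generated within the
  Eisenbud--Goto bound.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\Bcal\in\Zb^{r\times n}$ be a matrix of rank~$r$.  The \emph{Hilbert basis} of the monoid
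$\{z\in\Nb^{n}:\Bcal z=0\}$ consists of the nonzero elements that are not sums of two nonzero elements.  Taking Hilbert
bases in all orthants gives the \emph{Graver basis} of~$\Bcal$, which contains a Markov basis and every reduced
Gr\"obner basis~\cite{Sturmfels96}.  Thus a basic question about the degrees of Markov moves is how large a Hilbert
basis element can be.

This question underlies the lifting procedure of Rauh and Sullivant~\cite{RS}, who assemble a Markov basis from kernel
moves and from lifts of projected moves.  Their degree bounds are expressed through the degrees of these ingredients,
which have to be computed in each case.  Their finiteness conjecture for iterated toric fiber products was proved by
Draisma and Oosterhof~\cite{DO} with a Noetherianity argument.  Here we ask for a sharp bound that can be read off from
the matrix.

Two sharp bounds are classical.  For a single equation with coefficients in $[-p,q]$, every Hilbert basis element has
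coordinate sum at most $p+q$.  This is due to Lambert~\cite{Lambert}; see also~\cite{DGS}.  For an equation over a
finite abelian group $G$ the bound is~$|G|$, which is the abelian case of Noether's bound in invariant
theory~\cite{Noether}.  For general $r$, Hilbert basis elements are the exponents of the generating invariants of a
torus.  In this setting Wehlau~\cite{Wehlau} proved that
\begin{equation*}
  \|z\|_{1}\le \max\{n-r-1,\,1\}\cdot r!\,\vol(\conv\Bcal),
\end{equation*}
where $\conv\Bcal$ is the convex hull of the columns.  He conjectured that the first factor can be replaced by an
absolute constant; see also the survey~\cite{DK}.  That factor comes from writing $z$ as a combination of extreme rays,
and it can be almost as large as the normalized volume itself.  Another approach uses the Steinitz
lemma~\cite{EHK,PT}.  It gives bounds that are independent of~$n$, but it loses a factor exponential in~$r$.

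In this paper we prove that every Hilbert basis element satisfies
\begin{equation}
  \label{eq:main}
  \|z\|_{1}\le r!\,\vol(\conv\Bcal).
\end{equation}
So Wehlau's conjecture holds with constant~$1$, and this constant is optimal for every~$r$.  Our main result,
Theorem~\ref{thm:main}, holds over any finitely generated abelian group.  It therefore contains both classical bounds,
and it also describes all cases of equality.

The idea is to regard a solution with coordinate sum $k$ as a sequence of $k$ vectors with sum zero.  We place these
vectors at height one, so that their sum becomes $(0,k)$, and we proceed as follows:
\begin{enumerate}
\item Walk from $(0,0)$ to $(0,k)$ in unit steps.  After each step, subtract terms of the sequence as long as the
  residue stays in the zonotope of the unused terms.
\item Show that each residue is zero or a fundamental hole of the semigroup generated by the unused terms.
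\item Triangulate by placing the terms in the reverse of the order in which they were used.  All residues then lie in
  the half-open parallelepipeds of this one triangulation.
\item Observe that two equal residues give a smaller solution.
\end{enumerate}
Keeping a fractional solution while discarding vectors, as in the first step, goes back to the proof of the Steinitz
lemma by Grinberg and Sevastyanov~\cite{GS}.  The last step is the pigeonhole argument used for the classical bounds.
The second and third steps are what is new: they count the residues without estimating any norm.

The bound has consequences in both settings mentioned above.  If $\Gamma\subseteq\mathrm{GL}(U)$ is linearly reductive
and its identity component is a torus, then its invariants are generated in degree at most the degree of $\Gamma$ as an
affine variety.  For finite $\Gamma$ this is Noether's bound, and in positive characteristic it covers all linearly
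reductive groups.  For Markov bases, we obtain volume bounds on kernel moves and on lifts.

Sturmfels~\cite[Section~4]{Sturmfels97} also asked whether a homogeneous toric ideal $I$ is generated in degree at most
$\deg I$, or even at most $\deg I-\codim I+1$ as the Eisenbud--Goto conjecture predicts~\cite{EG}.  That conjecture
fails for general prime ideals~\cite{MP}; see~\cite{CH} for recent work on the toric case.  We prove the stronger bound
on the generators for all toric ideals of Lawrence type.  We do not settle the question for arbitrary toric ideals (see
Remark~\ref{rem:open}).

Section~\ref{sec:prelim} introduces zero-sum sequences and collects the facts about volumes that we need.
Section~\ref{sec:main} contains the main theorem and its proof.  We apply it to Markov bases in
Section~\ref{sec:markov} and to invariant theory in Section~\ref{sec:invariants}.


\section{Zero-sum sequences and normalized volume}
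\label{sec:prelim}

Throughout, $G$ is a finitely generated abelian group of rank $r$ with torsion subgroup~$G_{\mathrm{tor}}$.  We identify
$G/G_{\mathrm{tor}}$ with $\Zb^{r}$, and we write $\pi:G\to\Zb^{r}\subseteq\Rb^{r}$ for the quotient map.  A subset
$W\subseteq G$ is \emph{spanning} if $\pi(W)$ spans $\Rb^{r}$ as a vector space.

\begin{definition}
  A sequence $w_{1},\dots,w_{k}\in G$ with $k\ge1$ is a \emph{zero-sum sequence} if $w_{1}+\dots+w_{k}=0$.  It is
  \emph{minimal} if $\sum_{i\in E}w_{i}\neq0$ for all nonempty proper subsets $E\subset[k]$.
\end{definition}

A nonzero vector $z\in\Nb^{n}$ belongs to the Hilbert basis for $\Bcal$ if and only if the sequence that contains the
$i$th column $z_{i}$ times is a minimal zero-sum sequence in~$\Zb^{r}$.  We allow torsion in order to treat lattices
that are not saturated.

\subsection{Volumes and boxes}

\begin{definition}
  The \emph{normalized volume} of a finite nonempty set $W\subseteq G$ is
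  \begin{equation*}
    \Vol_{G}(W):=|G_{\mathrm{tor}}|\cdot r!\,\vol\big(\conv\pi(W)\big),
  \end{equation*}
  where $\vol$ is Lebesgue measure on~$\Rb^{r}$.  For $r=0$ this means $\Vol_{G}(W)=|G|$.
\end{definition}

Let $\hat G:=G\times\Zb$ and $e:=(0,1)$, and put $\hat w:=(w,1)$ for $w\in G$.  The induced map
$\hat G\to\Rb^{r+1}$ is again denoted by~$\pi$.  Suppose that $\sigma\subseteq G$ consists of $r+1$ elements with
affinely independent images.  Let $\Zb\hat\sigma\subseteq\hat G$ be the subgroup generated by the $\hat w$ with
$w\in\sigma$, and let
\begin{equation*}
  \Bx(\sigma):=\Big\{q\in\hat G:\pi(q)=\sum_{w\in\sigma}y_{w}\pi(\hat w)\text{ with }0\le y_{w}<1\Big\}.
\end{equation*}
Every coset of $\Zb\hat\sigma$ meets $\Bx(\sigma)$ exactly once, and $\pi$ is injective on~$\Zb\hat\sigma$.  Hence
\begin{equation}
  \label{eq:box}
  |\Bx(\sigma)|=[\hat G:\Zb\hat\sigma]=\Vol_{G}(\sigma).
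\end{equation}
Summing~\eqref{eq:box} over the maximal simplices of a triangulation computes $\Vol_{G}(W)$.  The next lemma handles
sequences that lie in a subgroup of smaller rank.

\begin{lemma}
  \label{lem:monotone}
  Let $W\subseteq G$ be finite and spanning.  Let $W'\subseteq W$ satisfy $0\in\conv\pi(W')$, and let $G'$ be the
  subgroup generated by~$W'$.  Then $\Vol_{G'}(W')\le\Vol_{G}(W)$.
\end{lemma}
\begin{proof}
  The affine hull $H$ of $\pi(W')$ contains $0$, so it is a linear subspace whose dimension is the rank of~$G'$.  Choose
  $E\subseteq W$ that maps to a basis of $\Rb^{r}/H$, and triangulate $\conv\pi(W')$ with vertices from~$W'$.  As
  $\sigma$ runs over the maximal simplices, the sets $\sigma\cup E$ span $r$-dimensional simplices in $\conv\pi(W)$ with
  disjoint interiors.  Since $E$ is linearly independent modulo~$H$, the natural map
  $\hat G'/\Zb\hat\sigma\to\hat G/(\Zb\hat\sigma+\Zb\hat E)$ is injective.  By~\eqref{eq:box}, this gives
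  $\Vol_{G'}(\sigma)\le\Vol_{G}(\sigma\cup E)$.  Now sum over~$\sigma$.
\end{proof}

\subsection{Placing triangulations}
\label{sec:placing}

Let $p_{1},\dots,p_{k}\in\Rb^{r}$ be points, not necessarily distinct, and let $P_{m}:=\conv\{p_{1},\dots,p_{m}\}$.
There are simplicial complexes
\begin{equation*}
  \Delta_{1}\subseteq\Delta_{2}\subseteq\dots\subseteq\Delta_{k}
\end{equation*}
such that $\Delta_{m}$ triangulates $P_{m}$ and has its vertices in~$[m]$; see~\cite[Section~4.3]{DRS}.  The complex
$\Delta_{1}$ is the single vertex~$1$, and $\Delta_{m}$ is built from $\Delta_{m-1}$ as follows:
\begin{itemize}
\item If $p_{m}\in P_{m-1}$, then $\Delta_{m}=\Delta_{m-1}$.
\item If $p_{m}$ is outside the affine hull of $P_{m-1}$, then $\Delta_{m}$ is the cone over $\Delta_{m-1}$ with
  apex~$m$.
\item Otherwise, one adds the cones with apex $m$ over the boundary faces that are visible from~$p_{m}$.
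\end{itemize}
The complex $\Delta_{k}$ is the \emph{placing triangulation}.

We also use that a triangulation of an $r$-dimensional polytope with $\nu$ vertices has at least $\nu-r$ maximal
simplices.  Indeed, the maximal simplices can be ordered so that each one after the first shares a facet with an earlier
one, and then it contributes at most one new vertex.


\section{The volume bound}
\label{sec:main}

\begin{theorem}
  \label{thm:main}
  Let $w_{1},\dots,w_{k}$ be a minimal zero-sum sequence in $G$ whose set of terms $W$ is spanning.  Let $\nu$ be the
  number of vertices of $P:=\conv\pi(W)$.  Then
  \begin{equation*}
    k\;\le\;\Vol_{G}(W)-(\nu-r-1)\;\le\;\Vol_{G}(W).
  \end{equation*}
  Moreover, $k=\Vol_{G}(W)$ if and only if $W$ has exactly $r+1$ elements and generates~$G$.
\end{theorem}

The polytope $P$ contains $0$ and spans~$\Rb^{r}$.  So it has dimension $r$, and $\nu\ge r+1$.  If the terms of a
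sequence are not spanning, we apply the theorem in the subgroup that they generate and then use
Lemma~\ref{lem:monotone}.  This gives the following statement, of which~\eqref{eq:main} is the case $G=\Zb^{r}$.

\begin{corollary}
  \label{cor:main}
  Let $W\subseteq G$ be finite and spanning.  Then every minimal zero-sum sequence with terms in $W$ has length at most
  $\Vol_{G}(W)$.
\end{corollary}

In Sections~\ref{sec:chain} to~\ref{sec:equality} we fix a sequence as in Theorem~\ref{thm:main}.  Note that
$\hat w_{1}+\dots+\hat w_{k}=ke$.

\subsection{Lifting a segment to a chain of subsets}
\label{sec:chain}

We think of a subset $R\subseteq[k]$ as the set of terms that have not been used yet.  For $t\in\{0,\dots,k\}$ define
the \emph{residue}
\begin{equation}
  \label{eq:residue}
  q(t,R):=te-\sum_{i\notin R}\hat w_{i}=\sum_{i\in R}\hat w_{i}-(k-t)e\;\in\hat G,
\end{equation}
and consider the zonotope
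\begin{equation*}
  Z(R):=\Big\{\sum_{i\in R}x_{i}\pi(\hat w_{i}):0\le x_{i}\le1\Big\}\subseteq\Rb^{r+1}.
\end{equation*}

\begin{definition}
  The pair $(t,R)$ is \emph{feasible} if $\pi(q(t,R))\in Z(R)$.  It is \emph{reduced} if it is feasible and no pair
  $(t,R\setminus\{i\})$ with $i\in R$ is feasible.
\end{definition}

\begin{lemma}
  \label{lem:advance}
  If $(t,R)$ is feasible and $t<k$, then $(t+1,R)$ is feasible.
\end{lemma}
\begin{proof}
  By~\eqref{eq:residue}, $q(k,R)=\sum_{i\in R}\hat w_{i}$, so $(k,R)$ is feasible.  The point $\pi(q(t+1,R))$ lies on the
  segment between $\pi(q(t,R))$ and $\pi(q(k,R))$, and $Z(R)$ is convex.
\end{proof}

The definition of a reduced pair only involves coefficients in $[0,1]$.  The next lemma shows that it controls all
nonnegative representations of the residue.

\begin{lemma}
  \label{lem:reduced}
  Let $(t,R)$ be reduced.  If $\pi(q(t,R))=\sum_{i\in R}y_{i}\pi(\hat w_{i})$ with all $y_{i}\ge0$, then $y_{i}<1$ for
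  all $i\in R$.
\end{lemma}
\begin{proof}
  Let $Q\subseteq\Rb^{R}$ be the convex set of all such vectors~$y$.  We have
  $q(t,R\setminus\{i\})=q(t,R)-\hat w_{i}$.  So a point of $Q\cap[0,1]^{R}$ with $i$th coordinate $1$ would make
  $(t,R\setminus\{i\})$ feasible, and there is no such point.  Since $(t,R)$ is feasible, $Q$ therefore contains a point
  $x\in[0,1)^{R}$.  If some $y\in Q$ had a coordinate $\ge1$, then the segment from $x$ to $y$ would contain a point of
  $Q$ whose largest coordinate equals~$1$.  This is a contradiction.
\end{proof}

In the terminology of~\cite{HTY}, the residue of a reduced pair is zero or a fundamental hole of the semigroup generated
by the $\hat w_{i}$ with $i\in R$, where holes are taken in~$\hat G$.  The point of Lemma~\ref{lem:reduced} is that it
does not refer to a triangulation.  We may therefore choose the triangulation after the whole chain has been built.

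The pair $(0,[k])$ is reduced: its residue is $0$, and removing a term makes the last coordinate of the residue
negative.  Put $R_{0}:=[k]$.  Given a reduced pair $(t,R_{t})$ with $t<k-1$, let $R_{t+1}$ be an inclusion-minimal subset
of $R_{t}$ such that $(t+1,R_{t+1})$ is feasible.  It exists by Lemma~\ref{lem:advance}.  We obtain a chain
\begin{equation}
  \label{eq:chain}
  [k]=R_{0}\supseteq R_{1}\supseteq\dots\supseteq R_{k-1}
\end{equation}
in which every pair $(t,R_{t})$ is reduced.  No $R_{t}$ is empty, because $q(t,\emptyset)$ has last coordinate $t-k<0$.
Write $q_{t}:=q(t,R_{t})$.  For $s\le t$ we have
\begin{equation}
  \label{eq:difference}
  q_{t}-q_{s}=(t-s)e-\sum_{i\in R_{s}\setminus R_{t}}\hat w_{i}.
\end{equation}

\subsection{Counting the residues}
\label{sec:counting}

Call a numbering of the terms \emph{admissible} if every $R_{t}$ is an initial segment of~$[k]$.  Admissible numberings
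exist, since the sets~\eqref{eq:chain} are nested.

\begin{proposition}
  \label{prop:boxes}
  Let $\Delta_{k}$ be the placing triangulation of $\pi(w_{1}),\dots,\pi(w_{k})$ for an admissible numbering, and let
  $\sigma_{1},\dots,\sigma_{N}\subseteq W$ be its maximal simplices.  Then $q_{0},\dots,q_{k-1}$ are pairwise distinct
  elements of $\Bx(\sigma_{1})\cup\dots\cup\Bx(\sigma_{N})$.
\end{proposition}
\begin{proof}
  Suppose that $q_{s}=q_{t}$ with $s<t$.  By~\eqref{eq:difference}, the terms indexed by $R_{s}\setminus R_{t}$ have sum
  zero, and the last coordinate shows that there are exactly $t-s$ of them.  Since $0<t-s<k$, this contradicts
  minimality.

  Now fix $t$, and write $R_{t}=[m]$.  By feasibility, $\pi(q_{t})$ lies in the cone generated by
  $\pi(\hat w_{1}),\dots,\pi(\hat w_{m})$.  The cones over the faces of $\Delta_{m}$ cover this cone.  So there is a face
  $\tau\in\Delta_{m}$ with
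  \begin{equation*}
    \pi(q_{t})=\sum_{i\in\tau}y_{i}\pi(\hat w_{i}),\qquad y_{i}\ge0.
  \end{equation*}
  Since $\tau\subseteq R_{t}$, Lemma~\ref{lem:reduced} gives $y_{i}<1$ for all $i\in\tau$.  Since
  $\Delta_{m}\subseteq\Delta_{k}$, the face $\tau$ lies in a maximal simplex~$\sigma_{l}$ of~$\Delta_{k}$.  Hence
  $q_{t}\in\Bx(\sigma_{l})$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
  By~\eqref{eq:box}, the cardinalities of the $N$ boxes add up to $\Vol_{G}(W)$.  Every box contains~$0$.  So
  Proposition~\ref{prop:boxes} gives
  \begin{equation}
    \label{eq:count}
    k\le\Vol_{G}(W)-(N-1),
  \end{equation}
  and $N\ge\nu-r$ by Section~\ref{sec:placing}.
\end{proof}

\subsection{The case of equality}
\label{sec:equality}

\begin{proof}[Proof of the last statement in Theorem~\ref{thm:main}]
  Suppose first that $W$ has $r+1$ elements and generates~$G$.  Then $\pi(W)$ is affinely independent.  The group
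  $\hat G/\Zb\hat W$ is generated by~$e$, and its order is $\Vol_{G}(W)$ by~\eqref{eq:box}.  Since $ke\in\Zb\hat W$, this
  order divides~$k$.  Together with the inequality, this gives $k=\Vol_{G}(W)$.

  Conversely, suppose that $k=\Vol_{G}(W)$.  By~\eqref{eq:count}, we have $N=1$ for every admissible numbering.  So $P$
  is a simplex, say with vertices $v_{0},\dots,v_{r}$, and the residues $q_{0},\dots,q_{k-1}$ fill its box.  For
  $q\in\hat G$, let $\lambda_{0}(q),\dots,\lambda_{r}(q)$ be the coordinates of $\pi(q)$ in the basis
  $(v_{0},1),\dots,(v_{r},1)$.  Then
  \begin{equation}
    \label{eq:ranges}
    0\le\lambda_{a}(q_{t})<1,\qquad 0\le\lambda_{a}(\hat w_{i})\le1,\qquad 0<\lambda_{a}(e)\le1.
  \end{equation}
  The last pair of inequalities holds because $\pi(e)$ is the average of the $\pi(\hat w_{i})$, and every vertex occurs
  among them.

  We first determine~$R_{k-1}$.  Any of its elements can come first in an admissible numbering, and it is then a vertex
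  of the placing triangulation.  Hence all terms indexed by $R_{k-1}$ map to vertices of~$P$.  By~\eqref{eq:residue}, the
  number of them that map to $v_{a}$ is $\lambda_{a}(q_{k-1})+\lambda_{a}(e)$.  This number lies strictly between $0$
  and~$2$.  So $R_{k-1}$ indexes exactly $r+1$ terms $b_{0},\dots,b_{r}$, with $\pi(b_{a})=v_{a}$.  Let $\Lambda$ be the
  subgroup generated by $\hat b_{0},\dots,\hat b_{r}$.  The residues $q_{0},\dots,q_{k-1}$ represent all cosets
  of~$\Lambda$.

  Assume that some term is not among the~$b_{a}$.  Choose $t$ maximal such that $R_{t}$ contains the index $j$ of such a
  term.  Then $t\le k-2$, and $R_{t+1}$ only indexes copies of the~$b_{a}$.  By~\eqref{eq:residue}, the number of copies
  of $b_{a}$ in $R_{t+1}$ is
  \begin{equation}
    \label{eq:copies}
    n_{a}=\lambda_{a}(q_{t+1})+(k-t-1)\lambda_{a}(e)>0.
  \end{equation}
  Choose $s\in\{0,\dots,k-1\}$ with $q_{s}\equiv q_{t+1}+\hat w_{j}$ modulo~$\Lambda$.  There are two cases.

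  \emph{Case $s\le t$.}  Write $q_{t+1}+\hat w_{j}-q_{s}=\sum_{a}c_{a}\hat b_{a}$ with $c_{a}\in\Zb$.
  By~\eqref{eq:ranges} we have $-1<c_{a}<2$, and so $0\le c_{a}\le1\le n_{a}$.  With
  $E:=R_{s}\setminus(R_{t+1}\cup\{j\})$, equation~\eqref{eq:difference} gives
  \begin{equation*}
    \sum_{i\in E}\hat w_{i}+\sum_{a}c_{a}\hat b_{a}=(t+1-s)e.
  \end{equation*}
  Taking the copies of the $b_{a}$ from $R_{t+1}$, we obtain a zero-sum subsequence of length $t+1-s$.  Since
  $0<t+1-s<k$, this contradicts minimality.

  \emph{Case $s\ge t+1$.}  Let $m:=s-t-1$.  By~\eqref{eq:difference}, $q_{s}-q_{t+1}\equiv me$ modulo~$\Lambda$.  So
  \begin{equation*}
    \hat w_{j}+\sum_{a}c_{a}\hat b_{a}=me
  \end{equation*}
  with integers $c_{a}=m\lambda_{a}(e)-\lambda_{a}(\hat w_{j})$.  If $m=0$, then the $-c_{a}$ are nonnegative integers
  with sum~$1$.  This means that $w_{j}$ is one of the $b_{a}$, contrary to its choice.  If $m\ge1$, then $c_{a}>-1$
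  by~\eqref{eq:ranges}, and $c_{a}\le m\lambda_{a}(e)\le n_{a}$ by~\eqref{eq:copies}.  So $w_{j}$ and $c_{a}$ copies of
  each $b_{a}$ form a zero-sum subsequence of length $m<k$.  This again contradicts minimality.

  Therefore $W=\{b_{0},\dots,b_{r}\}$.  It follows that $q_{t}\equiv te$ modulo $\Lambda$ for all~$t$.  Hence
  $\hat G=\Lambda+\Zb e$, which means that $W$ generates~$G$.
\end{proof}

\subsection{Two examples}

\begin{example}
  \label{ex:sharp}
  Let $c=(c_{0},\dots,c_{r})$ be a vector of positive integers, let $G=\Zb^{r+1}/\Zb c$, and let $b_{0},\dots,b_{r}$ be
  the classes of the unit vectors.  The sequence with $c_{a}$ copies of $b_{a}$ is a minimal zero-sum sequence, and it
  attains equality in Theorem~\ref{thm:main}.  If $\gcd(c_{0},\dots,c_{r})=1$, then $G\cong\Zb^{r}$.
  So~\eqref{eq:main} is attained in every rank $r\ge1$, with arbitrarily large volume.  \qed
\end{example}

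\begin{example}
  Consider the minimal zero-sum sequence $5,2,2,-3,-3,-3$ in~$\Zb$.  One possible chain is the following:
  \begin{center}
    \begin{tabular}{c|cccccc}
      $t$ & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
      term removed & none & none & $-3$ & $5$ & $-3$ & $2$\\
      $q_{t}$ & $(0,0)$ & $(0,1)$ & $(3,1)$ & $(-2,1)$ & $(1,1)$ & $(-1,1)$
    \end{tabular}
  \end{center}
  The numbering $2,-3,2,-3,5,-3$ is admissible, and its placing triangulation consists of $[-3,2]$ and $[2,5]$.  The
  two boxes have five and three elements, and they share the origin.  Only $q_{2}$ lies outside the first box.  It occurs
  while the term $5$ is still unused.  \qed
\end{example}


\section{Application to Markov bases}
\label{sec:markov}

For $g,g'\in\Zb^{n}$ write $g'\sqsubseteq g$ if $g_{i}g'_{i}\ge0$ and $|g'_{i}|\le|g_{i}|$ for all~$i$.  The Graver basis
of a lattice $\Lcal\subseteq\Zb^{n}$ is the set of $\sqsubseteq$-minimal elements of $\Lcal\setminus\{0\}$.  It connects
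every fiber $(u+\Lcal)\cap\Nb^{n}$, so it is a Markov basis.  A \emph{sign vector for $g$} is a vector
$\varepsilon\in\{\pm1\}^{n}$ with $\varepsilon_{i}g_{i}\ge0$ for all~$i$.

\subsection{Graver bases of lattices}

Let $u_{1},\dots,u_{n}$ be the classes of the unit vectors in $G=\Zb^{n}/\Lcal$.  For $g\in\Zb^{n}$ with sign vector
$\varepsilon$, let $S(g)$ be the sequence with $|g_{i}|$ copies of $\varepsilon_{i}u_{i}$.  Its subsequences are the
$S(g')$ with $g'\sqsubseteq g$, and $S(g')$ has sum zero if and only if $g'\in\Lcal$.  So $g$ lies in the Graver basis if
and only if $S(g)$ is a minimal zero-sum sequence.  Corollary~\ref{cor:main} now gives:

\begin{theorem}
  \label{thm:graver}
  If $g$ lies in the Graver basis of $\Lcal$ and $\varepsilon$ is a sign vector for $g$, then
  \begin{equation*}
    \|g\|_{1}\le\Vol_{G}\{\varepsilon_{1}u_{1},\dots,\varepsilon_{n}u_{n}\}.
  \end{equation*}
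\end{theorem}

For example, let $\Lcal=\ker_{\Zb}\Bcal$, where $\Bcal\in\Zb^{r\times n}$ has rank $r$ and entries in $[-M,M]$.  Then
$\|g\|_{1}\le r!\,(2M)^{r}$, whereas the Steinitz lemma gives $(2rM+1)^{r}$~\cite{EHK}.  Theorem~\ref{thm:graver} also
applies to the inequality Markov bases of~\cite[Section~2.2]{RS}.  These come from Markov bases of lattices that need not
be saturated.

\subsection{Lifts of moves}

Let $\phi$ be a linear map from $\Zb^{n}$ to another lattice, and let $\Lcal_{0}:=\Lcal\cap\ker\phi$.  Given
$h\in\phi(\Lcal)\setminus\{0\}$, call $m\in\Lcal$ a \emph{minimal lift} of $h$ if $\phi(m)=h$ and no nonzero
$m_{0}\in\Lcal_{0}$ satisfies $m_{0}\sqsubseteq m$.  Every preimage of $h$ in $\Lcal$ is a sign-consistent sum of a
minimal lift and an element of~$\Lcal_{0}$.  By~\cite[Section~3]{RS}, a Markov basis of $\Lcal$ is therefore obtained
from a Markov basis of $\Lcal_{0}$ by adding the minimal lifts of a set of moves that connects all projected fibers.

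Theorem~\ref{thm:graver} bounds the moves from~$\Lcal_{0}$.  To bound the lifts, let $u_{1},\dots,u_{n}$ now be the
classes of the unit vectors in $G_{0}:=\Zb^{n}/\Lcal_{0}$.  All preimages of $h$ in $\Lcal$ have the same class
$\gamma\in G_{0}$.

\begin{proposition}
  \label{prop:lifts}
  If $m$ is a minimal lift of $h$ and $\varepsilon$ is a sign vector for $m$, then
  \begin{equation*}
    \|m\|_{1}<\Vol_{G_{0}}\{\varepsilon_{1}u_{1},\dots,\varepsilon_{n}u_{n},-\gamma\}.
  \end{equation*}
\end{proposition}
\begin{proof}
  The sequence $S(m)$ in $G_{0}$ has sum $\gamma$, and it has no zero-sum subsequence.  Appending $-\gamma$ gives a
  zero-sum sequence of length $\|m\|_{1}+1$.  This sequence is minimal, since in any splitting into two zero-sum parts
  one part would avoid the last term.  Now apply Corollary~\ref{cor:main}.
\end{proof}

\subsection{Toric ideals of Lawrence type}

Suppose that the columns $b_{1},\dots,b_{n}$ of $\Bcal$ generate~$\Zb^{r}$.  The associated toric ideal \emph{of Lawrence
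type} is
\begin{equation*}
  J_{\Bcal}:=\big\langle x^{g^{+}}y^{g^{-}}-x^{g^{-}}y^{g^{+}}:g\in\ker_{\Zb}\Bcal\big\rangle
  \subseteq\Kb[x_{1},\dots,x_{n},y_{1},\dots,y_{n}].
\end{equation*}
The binomials of the Graver basis of $\Bcal$ form, up to sign, a minimal generating set and a universal Gr\"obner basis
of~$J_{\Bcal}$~\cite[Theorem~7.1]{Sturmfels96}.  The binomial of $g$ has degree~$\|g\|_{1}$.  In particular, $J_{\Bcal}$
contains a linear form only if some column is zero.  We have
\begin{equation}
  \label{eq:lawrence}
  \codim J_{\Bcal}=n-r,\qquad \deg J_{\Bcal}=\sum_{\sigma\subseteq[n],\,|\sigma|=r}|\det\Bcal_{\sigma}|.
\end{equation}
The second formula follows from the Cayley trick~\cite[Section~9.2]{DRS}.  A triangulation of the point configuration of
$J_{\Bcal}$ corresponds to a tiling of the zonotope $\sum_{i}[0,b_{i}]$ by parallelepipeds.  There is one tile for each
basis $\sigma$, and the corresponding simplex has normalized volume $|\det\Bcal_{\sigma}|$.

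\begin{theorem}
  \label{thm:lawrence}
  If no column of $\Bcal$ is zero, then all minimal generators of $J_{\Bcal}$, and all elements of its reduced Gr\"obner
  bases, have degree at most $\deg J_{\Bcal}-\codim J_{\Bcal}+1$.
\end{theorem}
\begin{proof}
  Let $g$ be in the Graver basis.  Changing signs of columns does not affect~\eqref{eq:lawrence}, so we may assume that
  $g\ge0$.  Let $W:=\{b_{i}:i\in\supp(g)\}$, let $G\subseteq\Zb^{r}$ be the group generated by $W$, and let $s\ge1$ be its
  rank.  Choose $F\subseteq\supp(g)$ with one index for each vertex of $\conv W$.  By Theorem~\ref{thm:main},
  \begin{equation}
    \label{eq:law1}
    \|g\|_{1}\le\Vol_{G}(W)-|F|+s+1.
  \end{equation}

  The origin lies in the relative interior of $\conv W$.  Triangulate the boundary using only vertices, and let $\Tcal$ be
  the set of maximal simplices, viewed as $s$-element subsets of~$F$.  Coning from the origin gives
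  $\Vol_{G}(W)=\sum_{\tau\in\Tcal}[G:\Zb\Bcal_{\tau}]$.  Choose a set $E$ of $r-s$ indices whose columns form a basis
  modulo the span of~$W$.  Then each $\tau\cup E$ is a basis, and
  \begin{equation*}
    [G:\Zb\Bcal_{\tau}]=[G\oplus\Zb\Bcal_{E}:\Zb\Bcal_{\tau\cup E}]\le|\det\Bcal_{\tau\cup E}|.
  \end{equation*}
  For each $j\notin F\cup E$, the nonzero column $b_{j}$ can be exchanged into one of these bases.  This produces a basis
  whose only element outside $F\cup E$ is~$j$.  These $n-|F|-(r-s)$ further bases are distinct, and each contributes at
  least $1$ to the sum in~\eqref{eq:lawrence}.  Hence
  \begin{equation*}
    \deg J_{\Bcal}\ge\Vol_{G}(W)+n-|F|-r+s.
  \end{equation*}
  Together with~\eqref{eq:law1}, this gives $\|g\|_{1}\le\deg J_{\Bcal}-(n-r)+1$.
\end{proof}

\begin{remark}
  \label{rem:open}
  For a general homogeneous toric ideal, Theorem~\ref{thm:graver} bounds a move by the volume of a configuration in which
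  some columns have changed sign.  The resulting bound can exceed the degree of the ideal.  So it does not answer the
  question of~\cite{Sturmfels97} in general.
\end{remark}


\section{Application to invariant theory}
\label{sec:invariants}

Let $U$ be a nonzero finite-dimensional vector space over an algebraically closed field~$\Kb$.  For a closed subgroup
$\Gamma\subseteq\mathrm{GL}(U)$, let $\beta(\Gamma)$ be the smallest number such that $\Kb[U]^{\Gamma}$ is generated by
invariants of degree at most~$\beta(\Gamma)$.  The following theorem is the sharp form of Wehlau's conjecture.

\begin{theorem}
  \label{thm:wehlau}
  Let $T\subseteq\mathrm{GL}(U)$ be a torus of dimension $r$, and let $W$ be the set of weights of $U$ in the character
  lattice $\Zb^{r}$ of~$T$.  Then
  \begin{equation*}
    \beta(T)\le r!\,\vol(\conv W).
  \end{equation*}
  For every $r\ge1$ there are representations with arbitrarily large $\beta(T)$ for which equality holds.
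\end{theorem}
\begin{proof}
  Choose coordinates in which $T$ acts diagonally.  Then $\Kb[U]^{T}$ is spanned by the monomials whose weights form
  zero-sum sequences, together with the constant~$1$.  It is minimally generated by the monomials whose sequences are
  minimal.  The bound is Corollary~\ref{cor:main}, and Example~\ref{ex:sharp} gives equality.
\end{proof}

Noether's bound states that $\beta(\Gamma)\le|\Gamma|$ for a finite group whose order is invertible in~$\Kb$.  It is due
to Noether~\cite{Noether} in characteristic zero, and to Fleischmann~\cite{Fleischmann} and Fogarty~\cite{Fogarty} in
general.  For groups of positive dimension, a natural substitute for $|\Gamma|$ is the degree $\deg\Gamma$ of the Zariski
closure of $\Gamma$ in the affine space $\operatorname{End}(U)$; compare~\cite{Derksen,DK}.

\begin{theorem}
  \label{thm:noether}
  Let $\Gamma\subseteq\mathrm{GL}(U)$ be a closed subgroup whose identity component $T$ is a torus, and suppose that
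  $[\Gamma:T]$ is invertible in~$\Kb$.  Then
  \begin{equation*}
    \beta(\Gamma)\le\deg\Gamma.
  \end{equation*}
  In particular, if $\Kb$ has positive characteristic, then this bound holds for every linearly reductive closed subgroup
  of $\mathrm{GL}(U)$.
\end{theorem}
\begin{proof}
  Let $r$ and $W$ be as in Theorem~\ref{thm:wehlau}.  The set $W$ generates the character lattice, since $T$ acts
  faithfully.  So the projective closure of $T$ is the toric variety of $W\cup\{0\}$, which has degree
  $r!\vol(\conv(W\cup\{0\}))$~\cite[Theorem~1.4]{Sturmfels97}.  By Theorem~\ref{thm:wehlau}, $\beta(T)\le\deg T$.  The
  other components of $\Gamma$ are images of $T$ under linear automorphisms of $\operatorname{End}(U)$, and so
  $\deg\Gamma=[\Gamma:T]\deg T$.

  Let $U'$ be the span of the homogeneous $T$-invariants of degrees $1,\dots,\beta(T)$.  The finite group $\Gamma/T$ acts
  on $U'$, and the equivariant map $\operatorname{Sym}(U')\to\Kb[U]^{T}$ is surjective.  Since $[\Gamma:T]$ is invertible,
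  this map stays surjective on $\Gamma/T$-invariants.  Noether's bound for $\Gamma/T$ now shows that
  $\beta(\Gamma)\le[\Gamma:T]\,\beta(T)\le\deg\Gamma$.

  The last statement follows from Nagata's theorem~\cite{Nagata}: in characteristic $p>0$, a linear algebraic group is
  linearly reductive if and only if its identity component is a torus of index prime to~$p$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{CH} G.~Caviglia, K.~Hilmer, Bounds for regularity of toric varieties in terms of multiplicity,
  arXiv:2610.03368 (2026).

\bibitem{DRS} J.~A. De~Loera, J.~Rambau, F.~Santos, Triangulations: Structures for Algorithms and Applications,
  Springer, 2010.

\bibitem{Derksen} H.~Derksen, Polynomial bounds for rings of invariants, Proc. Amer. Math. Soc. 129 (2001) 955--963.

\bibitem{DK} H.~Derksen, H.~Kraft, Constructive invariant theory, in: Alg\`ebre non commutative, groupes quantiques et
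  invariants, S\'emin. Congr. 2, Soc. Math. France, 1997, pp. 221--244.

\bibitem{DGS} P.~Diaconis, R.~L. Graham, B.~Sturmfels, Primitive partition identities, in: Combinatorics, Paul Erd\H{o}s
  is Eighty, Vol.~2, J\'anos Bolyai Math. Soc., 1996, pp. 173--192.

\bibitem{DO} J.~Draisma, F.~M. Oosterhof, Markov random fields and iterated toric fibre products, Adv. in Appl. Math. 97
  (2018) 64--79.

\bibitem{EHK} F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein, Faster algorithms for integer programs with block
  structure, in: ICALP 2018, LIPIcs 107, Article~49.

\bibitem{EG} D.~Eisenbud, S.~Goto, Linear free resolutions and minimal multiplicity, J. Algebra 88 (1984) 89--133.

\bibitem{Fleischmann} P.~Fleischmann, The Noether bound in invariant theory of finite groups, Adv. Math. 156 (2000)
  23--32.

\bibitem{Fogarty} J.~Fogarty, On Noether's bound for polynomial invariants of a finite group, Electron. Res. Announc.
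  Amer. Math. Soc. 7 (2001) 5--7.

\bibitem{GS} V.~S. Grinberg, S.~V. Sevastyanov, Value of the Steinitz constant, Funct. Anal. Appl. 14 (1980) 125--126.

\bibitem{HTY} R.~Hemmecke, A.~Takemura, R.~Yoshida, Computing holes in semi-groups and its applications to
  transportation problems, Contrib. Discrete Math. 4 (2009) 81--91.

\bibitem{Lambert} J.-L. Lambert, Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation
  diophantienne lin\'eaire, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987) 39--40.

\bibitem{MP} J.~McCullough, I.~Peeva, Counterexamples to the Eisenbud--Goto regularity conjecture, J. Amer. Math. Soc. 31
  (2018) 473--496.

\bibitem{Nagata} M.~Nagata, Complete reducibility of rational representations of a matric group, J. Math. Kyoto Univ. 1
  (1961) 87--99.

\bibitem{Noether} E.~Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, Math. Ann. 77 (1916) 89--92.

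\bibitem{PT} A.~Plagne, S.~Tringali, The Davenport constant of a box, Acta Arith. 171 (2015) 197--219.

\bibitem{RS} J.~Rauh, S.~Sullivant, Lifting Markov bases and higher codimension toric fiber products, J. Symbolic
  Comput. 74 (2016) 276--307; arXiv:1404.6392.

\bibitem{Sturmfels96} B.~Sturmfels, Gr\"obner Bases and Convex Polytopes, University Lecture Series 8, Amer. Math. Soc.,
  1996.

\bibitem{Sturmfels97} B.~Sturmfels, Equations defining toric varieties, in: Algebraic Geometry, Santa Cruz 1995, Proc.
  Sympos. Pure Math. 62, Part~2, Amer. Math. Soc., 1997, pp. 437--449.

\bibitem{Wehlau} D.~L. Wehlau, Constructive invariant theory for tori, Ann. Inst. Fourier (Grenoble) 43 (1993)
  1055--1066.

\end{thebibliography}

\end{document}
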